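\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\sB}{\mathsf B}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\tG}{\widetilde G}
\newcommand{\tP}{\widetilde P}
\newcommand{\RG}{\mathbf R\Gamma}
\newcommand{\perfdg}{\mathrm{perf}_{\mathsf{dg}}}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
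\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rep}{rep}

\begin{document}

\title[Additive invariants via the class of the diagonal]{Additive invariants of toric and\\ twisted projective homogeneous varieties\\ via the class of the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G.~Tabuada showed in 2013 that two computations in algebraic $K$-theory, Panin's for twisted projective homogeneous varieties and Merkurjev--Panin's for toric varieties, hold for every additive invariant of dg categories. His proof imports their motivic theorems through a comparison functor. We give a short direct proof which needs neither those theorems nor the functor. Its main ingredient is a closed formula: in equivariant $K$-theory, the diagonal of the complete flag variety of a simply connected group of rank $r$ is an $r\times r$ determinant of divided differences.
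\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection*{Twisted projective homogeneous varieties}
Fix a field $k$, a split semisimple $k$-group $G$, a parabolic subgroup $P$, and a $1$-cocycle $\gamma:\mathrm{Gal}(k_{\mathrm{sep}}/k)\to G(k_{\mathrm{sep}})$. Write $\tG$ for the simply connected cover of $G$, $\tP$ for the preimage of $P$, and $\cF:=G/P=\tG/\tP$. We identify representations of $\tP$ with $\tG$-equivariant vector bundles on $\cF$.

The center of $\tG$ is a diagonalizable group scheme; let $\Ch$ be its character group. It acts trivially on $\mathrm{Spec}(k)$, $\cF$ and $\cF\times\cF$. An equivariant coherent sheaf on one of these varieties is therefore a direct sum of eigensheaves, each with a \emph{degree} in $\Ch$. This grades the equivariant Grothendieck groups, and in particular the representation rings $R(\tG)$ and $R(\tP)$.

A sheaf $\cE$ of degree zero is $G$-equivariant. Extending scalars to $k_{\mathrm{sep}}$, modifying the Galois action by $\gamma$, and descending, one obtains a sheaf ${}_\gamma\cE$ on the twisted variety. Being Galois descent, this operation is exact, commutes with tensor products and cohomology, and preserves the structure sheaf $\cO_\Delta$ of the diagonal. For each $\chi\in\Ch$ choose a nonzero representation $V_\chi$ of $\tG$ of degree $\chi$. The \emph{Tits algebra} of $\chi$ is the central simple algebra $A_{\chi,\gamma}:={}_\gamma\End(V_\chi)$. Panin \cite[Thm.~4.2]{Panin} decomposed $K_\ast({}_\gamma\cF)$ into the $K$-theory of such algebras.

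\subsection*{Toric varieties}
Consider a reductive $k$-group $S$, a smooth projective variety $X$, and an $S$-torsor $\pi:U\to X$ whose total space is an invariant open subset of a linear representation $V$ of $S$. Smooth projective toric models arise in this way \cite[Prop.~5.6]{MP}. Each irreducible representation $W_\rho$ of $S$ has a division algebra of endomorphisms $A_\rho:=\End_S(W_\rho)$; put $A:=\prod_\rho A_\rho$. By Merkurjev--Panin \cite[Thm.~4.2]{MP}, $K_\ast(X)$ is a direct summand of $K_\ast(A)$.

\subsection*{Additive invariants}
We use the language of dg categories as in \cite{Keller}. An \emph{additive invariant} is a functor $E$ from small dg categories over $k$ to an additive category, with two properties. It inverts derived Morita equivalences, and the two inclusions of any $\cA$ into the upper triangular dg category $\left(\begin{smallmatrix}\cA&\cA\\0&\cA\end{smallmatrix}\right)$ identify the value of $E$ on the latter with $E(\cA)\oplus E(\cA)$. Algebraic $K$-theory, cyclic homology and topological Hochschild homology are examples. An algebra is viewed as a dg category with one object, and $E(X)$ means $E(\perfdg(X))$.

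\section{Statement of results}

Our goal is a simpler proof of the following result.

\begin{theorem}[{Tabuada \cite[Thm.~2.1]{Tab}}]\label{thm:main}
Let $E$ be an additive invariant.
\begin{itemize}
\item[(i)] Let $\rho_1,\dots,\rho_n$ be any $\Ch$-homogeneous basis of $R(\tP)$ over $R(\tG)$, and let $\chi(i)$ be the degree of $\rho_i$. The virtual bundles ${}_\gamma(V_{\chi(i)}\otimes\rho_i^\vee)$, with their left actions of $A_{\chi(i),\gamma}$, induce an isomorphism
\[
\bigoplus_{i=1}^nE(A_{\chi(i),\gamma})\stackrel{\sim}{\too}E({}_\gamma\cF).
\]
\item[(ii)] For $S,\pi,X$ as in \S\ref{sec:intro}, $E(X)$ is a direct summand of $E(A)$.
\end{itemize}
\end{theorem}

\begin{remark}[Conventions]
As in \cite{Tab}, ``direct summand'' means retract. The duals $\rho_i^\vee$ also form a homogeneous basis. Applying (i) to them, with the representations $V_{\chi(i)}^\vee$, gives the same statement for the opposite algebras and the bundles ${}_\gamma(V_{\chi(i)}^\vee\otimes\rho_i)$. So the choice between left and right modules is immaterial.
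\end{remark}

Both items will be read off from the class of the diagonal. For item (i), that class is given by a determinant. Choose a split maximal torus and a Borel subgroup $T\subset B\subset\tP$, and declare the roots of $B$ negative. Let $W$ be the Weyl group and $\omega_1,\dots,\omega_r$ the fundamental weights. Since $\tG$ is simply connected, $R(T)=\bbZ[x_1^{\pm1},\dots,x_r^{\pm1}]$ with $x_j:=e^{\omega_j}$. Consider the $W$-invariant Laurent polynomials $f_i:=\sum_{\mu\in W\omega_i}e^\mu$. With a second set of variables $y_1,\dots,y_r$, choose $a_{ij}\in\bbZ[x^{\pm1},y^{\pm1}]$ such that
\begin{equation}\label{eq:aij}
f_i(x)-f_i(y)=\sum_{j=1}^ra_{ij}(x,y)\,(x_j-y_j)\qquad(1\le i\le r).
\end{equation}
This is possible because the $x_j-y_j$ generate the kernel of the substitution $y=x$. Finally, let $\cL_j$ be the equivariant line bundle on $Y:=\tG/B$ whose fiber at the base point has weight $\omega_j$.

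\begin{theorem}\label{thm:diagonal}
Under the substitution $x_j=[\cL_j\boxtimes\cO_Y]$, $y_j=[\cO_Y\boxtimes\cL_j]$, we have
\[
[\cO_\Delta]=\det\big(a_{ij}(x,y)\big)\qquad\text{in }K_0^{\tG}(Y\times Y).
\]
\end{theorem}

\begin{example}[The projective line]
For $\tG=SL_2$ we have $f=x+x^{-1}$ and $f(x)-f(y)=(1-x^{-1}y^{-1})(x-y)$. The theorem becomes the familiar equality $[\cO_\Delta]=1-[\cO(-1)\boxtimes\cO(-1)]$.
\end{example}

\subsection*{Earlier work}
The proof in \cite{Tab} starts from Panin's isomorphism and Merkurjev--Panin's retraction in a category of $K$-correspondences, and carries them along a tensor functor to noncommutative motives. Panin's isomorphism relies in turn on the unimodularity of the Euler pairing \cite[Thm.~8.1]{Panin}, which goes back to Hulsurkar \cite{Hulsurkar} and Kazhdan--Lusztig \cite[Prop.~1.6]{KL}. Recently Ananyevskiy and Samokhin \cite{AS} lifted Panin's decomposition to a semiorthogonal one. That finer result builds on the highest weight theory of $B$-modules through \cite{SvdK}.

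Here Theorem~\ref{thm:diagonal} takes the place of these inputs. No category of correspondences and no special basis is constructed, and unimodularity comes out as the one-line consequence \eqref{eq:dual}. Steinberg's theorem \cite{Pittie} shows that bases as in (i) exist, but the proof does not use it.

Several ideas are borrowed. Arguing through the diagonal goes back to Beilinson \cite{Beilinson}. Working equivariantly and then twisting with the help of the $V_\chi$ is Panin's method. Our argument for (ii) is in essence that of Merkurjev--Panin, applied to a single class. Determinants such as $\det(a_{ij})$ are the Bezoutians of the duality theory of complete intersections \cite{SS}. Lemma~\ref{lem:jacobian} is due to Steinberg \cite[\S8]{Regular}, and Graham \cite[Thm.~1.1]{Graham} recognized the diagonal in cohomology by its values at the elements of $W$. To our knowledge, what is new is the combination of these last three ideas in Theorem~\ref{thm:diagonal}, and the resulting proof of (i). We do not discuss the variants of Theorem~\ref{thm:main} mentioned in the remarks of \cite{Tab}.

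\section{Preliminaries}\label{sec:prelim}
Besides textbook facts on reductive groups and coherent cohomology, we use only the general results recalled in this section.

\subsection*{Bimodules}
For dg categories $\cA$ and $\cB$, let $\rep(\cA,\cB)$ be the derived category of those dg bimodules $\sB$, left over $\cA$ and right over $\cB$, for which every $\sB(a,-)$ is a perfect $\cB$-module. By \cite[Thms.~5.3 and 6.3]{IMRN}, an additive invariant extends to homomorphisms
\begin{equation}\label{eq:universal}
E:K_0\rep(\cA,\cB)\too\Hom(E(\cA),E(\cB))
\end{equation}
which take derived tensor products to compositions, and take the bimodule $\cB(-,F(-))$ of a dg functor $F$ to $E(F)$. In particular $E$ takes a finite product of algebras to a direct sum: the factors, viewed as bimodules, provide the inclusions and projections.

\subsection*{Equivariant Grothendieck groups}
For a linear algebraic group $H$ acting on a smooth quasi-projective variety $Z$, let $K_0^H(Z)$ be the Grothendieck group of equivariant coherent sheaves. It agrees with that of equivariant vector bundles, so it has products and pull-backs as well as proper push-forwards. For this and for (K1)--(K3), see Thomason \cite{Thomason}. Below, $\iota:Z'\hookrightarrow Z$ is a smooth invariant closed subvariety.
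\begin{itemize}
\item[(K1)] The sequence $K_0^H(Z')\stackrel{\iota_\ast}{\to}K_0^H(Z)\to K_0^H(Z\smallsetminus Z')\to0$ is exact.
\item[(K2)] For a representation $V$, the pull-back $K_0^H(Z)\to K_0^H(Z\times V)$ is bijective.
\item[(K3)] Taking the fiber at the base point gives $K_0^H(H/H')\simeq R(H')$. For an $H$-torsor $Z\to Z_0$, descent gives $K_0^H(Z)\simeq K_0(Z_0)$.
\item[(K4)] If $z\in Z'(k)$ is fixed by a split torus $T\subset H$, then
\[
(\iota_\ast\eta)|_z=\eta|_z\cdot\prod\nolimits_\beta(1-e^{-\beta})\qquad\text{in }R(T),
\]
where $\beta$ runs over the weights of the normal space to $Z'$ at $z$.
\end{itemize}
Property (K4) is the self-intersection formula. It holds because $\mathcal Tor_p^{\cO_Z}(\cO_{Z'},\cO_{Z'})$ is canonically the $p$th exterior power of the conormal bundle.

\section{The diagonal as a determinant}

For $w\in W$, let $z_w$ be the $T$-fixed point $(B,wB)$ of $Y\times Y$.

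\begin{lemma}\label{lem:fixed}
If $\xi\in K_0^{\tG}(Y\times Y)$ satisfies $\xi|_{z_w}=0$ in $R(T)$ for all $w$, then $\xi=0$.
\end{lemma}

\begin{proof}
By the Bruhat decomposition, the $z_w$ represent the $\tG$-orbits in $Y\times Y$. List the orbits as $O_1,O_2,\dots$ by decreasing dimension, so that $\Omega_m:=O_1\cup\dots\cup O_m$ is open. We show by induction that $\xi|_{\Omega_m}=0$, starting from $\Omega_0=\emptyset$.

If $\xi|_{\Omega_{m-1}}=0$, then (K1) gives $\xi|_{\Omega_m}=\iota_\ast\eta$ with $\eta\in K_0^{\tG}(O_m)$. At the point $z_w\in O_m$, (K4) gives $\eta|_{z_w}\cdot\prod_\beta(1-e^{-\beta})=0$. The tangent weights of $Y\times Y$ at $z_w$ are roots, hence nonzero, and $R(T)$ is a domain. So $\eta|_{z_w}=0$. The stabilizer $B\cap wBw^{-1}$ of $z_w$ is the semidirect product of $T$ and a unipotent group, so its representation ring is $R(T)$. By (K3), $\eta=0$.
\end{proof}

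\begin{lemma}[Steinberg]\label{lem:jacobian}
We have $\det(\partial f_i/\partial x_j)=\prod_{\alpha>0}(1-e^{-\alpha})$.
\end{lemma}

\begin{proof}
Put $\omega:=\omega_1+\dots+\omega_r$. The operator $x_j\,\partial/\partial x_j$ multiplies $e^\mu$ by the $j$th coordinate of $\mu$ in the basis $\omega_1,\dots,\omega_r$. Taking determinants of weights in this basis, multilinearity gives
\[
J:=e^\omega\det\Big(\frac{\partial f_i}{\partial x_j}\Big)=\det\Big(x_j\frac{\partial f_i}{\partial x_j}\Big)=\sum_{\mu_1\in W\omega_1,\ \dots,\ \mu_r\in W\omega_r}\det(\mu_1,\dots,\mu_r)\,e^{\mu_1+\dots+\mu_r}.
\]
The last expression shows that $wJ=\det(w)J$ for all $w\in W$. Hence $J$ is determined by its terms with strictly dominant exponent.

Suppose that $\mu_1+\dots+\mu_r$ is strictly dominant. Then $\nu:=\sum_i(\mu_i-\omega_i)$ is dominant, while each $\omega_i-\mu_i$ is a possibly empty sum of positive roots. For a $W$-invariant inner product this gives $(\nu,\nu)\le0$. So $\nu=0$, and then $\mu_i=\omega_i$ for all $i$. The only such term of $J$ is therefore $e^\omega$, and
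\[
J=\sum_{w\in W}\det(w)e^{w\omega}=e^\omega\prod_{\alpha>0}(1-e^{-\alpha})
\]
by Weyl's denominator formula \cite[Ch.~VI, \S3.3]{Bourbaki}.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:diagonal}}
By Lemma~\ref{lem:fixed} it suffices to compare the two sides at each $z_w$, where $x_j$ restricts to $e^{\omega_j}$ and $y_j$ to $e^{w\omega_j}$.

Let $w\ne1$. Since $f_i$ is $W$-invariant, \eqref{eq:aij} says that the matrix $(a_{ij}|_{z_w})$ annihilates the nonzero vector $(e^{\omega_j}-e^{w\omega_j})_j$. Its determinant is therefore zero. So is $[\cO_\Delta]|_{z_w}$, because $z_w\notin\Delta$.

Let $w=1$. Differentiating \eqref{eq:aij} and setting $y=x$ gives $a_{ij}(x,x)=\partial f_i/\partial x_j$. By Lemma~\ref{lem:jacobian} the determinant restricts to $\prod_{\alpha>0}(1-e^{-\alpha})$. So does $[\cO_\Delta]$, by (K4), because the normal space to $\Delta$ at $z_1$ is $\mathrm{Lie}(\tG)/\mathrm{Lie}(B)$, whose weights are the positive roots.\qed

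\section{From the diagonal to additive invariants}

In this section $X$ is any smooth projective variety. Let $D$ be a finite-dimensional semisimple $k$-algebra. Write $K_0^{\mathrm l}(X,D)$ for the Grothendieck group of vector bundles $\cM$ on $X$ with a left $D$-action, and $K_0^{\mathrm r}(X,D)$ for that of coherent sheaves $\cN$ with a right $D$-action. Let $\cN\boxtimes_D\cM$ be the coherent sheaf on $X\times X$ with sections $\cN(X')\otimes_D\cM(X'')$ over a product $X'\times X''$ of affine opens. Since $D$ is semisimple, $\boxtimes_D$ is exact in each variable and passes to Grothendieck groups. We write $\RG$ for the alternating sum of the classes of the cohomology groups, with whatever actions they carry.

\begin{proposition}\label{prop:criterion}
Let $E$ be an additive invariant. Classes $M\in K_0^{\mathrm l}(X,D)$ and $N\in K_0^{\mathrm r}(X,D)$ induce morphisms $E(M):E(D)\to E(X)$ and $E(N):E(X)\to E(D)$. For a finite family of such triples $(D_i,M_i,N_i)$, consider
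\[
\varphi:=(E(M_i))_i:\bigoplus_iE(D_i)\to E(X),\qquad\psi:=(E(N_i))_i:E(X)\to\bigoplus_iE(D_i).
\]
\begin{itemize}
\item[(a)] If $\sum_iN_i\boxtimes_{D_i}M_i=[\cO_\Delta]$ in $K_0(X\times X)$, then $\varphi\psi=\mathrm{id}$.
\item[(b)] If $\RG(M_j\otimes N_i)=\delta_{ij}[D_i]$ in the Grothendieck group of finite-dimensional $D_j$-$D_i$-bimodules, for all $i$ and $j$, then $\psi\varphi=\mathrm{id}$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix a finite ordered affine cover of $X$ and let $C(-)$ denote the \v Cech complex. On $X\times X$, let $C(-)$ denote the total complex obtained by using this cover in each factor. Both are exact functors of coherent sheaves and compute cohomology. Let $\cA$ be the dg category of vector bundles on $X$, with $\cA(v,u):=C(u\otimes v^\vee)$ and composition by cup product. Sending a bundle to its \v Cech resolution is a derived Morita equivalence $\cA\to\perfdg(X)$, because these complexes compute $\mathbf R\!\Hom$ and vector bundles generate. Thus $E(X)=E(\cA)$.

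For $\cM,\cN$ as above and a coherent sheaf $\cK$ on $X\times X$, cup products make
\[
\sB_\cM(v):=C(\cM\otimes v^\vee),\quad\sB_\cN(u):=C(u\otimes\cN),\quad\sB_\cK(u,v):=C((u\boxtimes v^\vee)\otimes\cK)
\]
into bimodules. They lie in $\rep(D,\cA)$, $\rep(\cA,D)$ and $\rep(\cA,\cA)$, respectively. Indeed, $\sB_\cM$ is represented by $\cM$, the complex $\sB_\cN(u)$ has finite-dimensional cohomology, and $\sB_\cK(u,-)$ is represented by the perfect complex $\mathbf Rp_{2\ast}(p_1^\ast u\otimes\cK)$. The three constructions are exact in the sheaf. By \eqref{eq:universal} they define morphisms $E(M)$, $E(N)$, and $E(\kappa)$ for $\kappa\in K_0(X\times X)$, additively in the class.

(a) We have $\sB_\cN\otimes_D\sB_\cM=\sB_{\cN\boxtimes_D\cM}$ term by term, and $\otimes_D$ is exact. Hence $\varphi\psi=E([\cO_\Delta])$. Now $\sB_{\cO_\Delta}(u,v)$ is the double \v Cech complex of $u\otimes v^\vee$ on $X$. The cup product formula $c\mapsto(\sum_pc_{i_0\dots i_p,\,i_p\dots i_q})$ defines a morphism of bimodules $\sB_{\cO_\Delta}(u,v)\to\cA(v,u)$. It is a quasi-isomorphism, being left inverse to the augmentation of the double complex. So $E([\cO_\Delta])=\mathrm{id}$.

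(b) Let $\cM$ have a left $D_j$-action and $\cN$ a right $D_i$-action. By the Yoneda lemma, $\sB_\cM\otimes^{\mathbf L}_\cA\sB_\cN\simeq\sB_\cN(\cM)=C(\cM\otimes\cN)$. Since $D_i$ is semisimple, the truncations of this complex lie in $\rep(D_j,D_i)$, so its class is $\RG(\cM\otimes\cN)$. Hence $E(N_i)E(M_j)=E(\RG(M_j\otimes N_i))=\delta_{ij}\,\mathrm{id}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection*{Item (i)}
By Theorem~\ref{thm:diagonal}, the diagonal class of $Y$ is a finite sum $\sum_sb_s\boxtimes c_s$ with $b_s,c_s\in K_0^{\tG}(Y)$. The projection $q:Y\to\cF$ has the flag variety $\tP/B$ as fiber, so $\mathbf Rq_\ast\cO_Y=\cO_\cF$ by Kempf's vanishing theorem \cite[II.4.5]{Jantzen}. Pushing forward along $q\times q$, we find that the diagonal class of $\cF$ is $\sum_sq_\ast b_s\boxtimes q_\ast c_s$. Expand each $q_\ast c_s$ in the basis $\rho_1^\vee,\dots,\rho_n^\vee$ and move the coefficients, which lie in $R(\tG)$, to the first factor. This gives $\sigma_1,\dots,\sigma_n\in R(\tP)$ with
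\begin{equation}\label{eq:decomposition}
[\cO_\Delta]=\sum_{i=1}^n\sigma_i\boxtimes\rho_i^\vee\qquad\text{in }K_0^{\tG}(\cF\times\cF).
\end{equation}
Keeping only the part of degree zero, we may assume that $\sigma_i$ has degree $\chi(i)$.

Multiply \eqref{eq:decomposition} by $\rho_j^\vee\boxtimes1$ and push forward to the second factor. The result is $\rho_j^\vee=\sum_i\RG(\rho_j^\vee\sigma_i)\,\rho_i^\vee$. Since the $\rho_i^\vee$ form a basis,
\begin{equation}\label{eq:dual}
\RG(\rho_j^\vee\sigma_i)=\delta_{ij}\qquad\text{in }R(\tG).
\end{equation}

It remains to twist. Put $V_i:=V_{\chi(i)}$ and $D_i:=A_{\chi(i),\gamma}$. The virtual bundles $V_i\otimes\rho_i^\vee$ and $\sigma_i\otimes V_i^\vee$ have degree zero, and $\End(V_i)$ acts equivariantly on them, on the left and on the right respectively. We obtain classes
\[
M_i:={}_\gamma(V_i\otimes\rho_i^\vee)\in K_0^{\mathrm l}({}_\gamma\cF,D_i),\qquad N_i:={}_\gamma(\sigma_i\otimes V_i^\vee)\in K_0^{\mathrm r}({}_\gamma\cF,D_i).
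\]
The canonical isomorphisms $V_i^\vee\otimes_{\End(V_i)}V_i\simeq k$ and $V_i\otimes V_i^\vee\simeq\End(V_i)$ are equivariant. Hence \eqref{eq:decomposition} and \eqref{eq:dual} give
\begin{gather*}
\sum_iN_i\boxtimes_{D_i}M_i=\sum_i{}_\gamma(\sigma_i\boxtimes\rho_i^\vee)=[\cO_\Delta],\\
\RG(M_j\otimes N_i)={}_\gamma\big(V_j\otimes\RG(\rho_j^\vee\sigma_i)\otimes V_i^\vee\big)=\delta_{ij}[D_i].
\end{gather*}
By Proposition~\ref{prop:criterion}, $(E(M_i))_i$ is an isomorphism with inverse $(E(N_i))_i$.\qed

\subsection*{Item (ii)}
Let $S$ act trivially on $X$. By (K2), (K1) and (K3), the composite
\begin{equation}\label{eq:onto}
K_0^S(X)\stackrel{\sim}{\too}K_0^S(X\times V)\too K_0^S(X\times U)\simeq K_0(X\times X)
\end{equation}
is surjective. (The surjectivity in (K1) holds for any invariant open subset, whether or not its complement is smooth \cite[Thm.~2.7]{Thomason}.)

We claim that $K_0^S(X)$ is generated by the sheaves $\cN\otimes_{A_\rho}W_\rho$, where $\cN$ is a coherent sheaf with a right $A_\rho$-action. Let $\cE\ne0$ be an equivariant coherent sheaf. Its sections over an affine open form a union of finite-dimensional representations, so the coherent sheaf $\cN:=(\cE\otimes W_\rho^\vee)^S$ is nonzero for some $\rho$. The evaluation map $\cN\otimes_{A_\rho}W_\rho\to\cE$ is injective: over an affine open, it is the inclusion of the sum of all subrepresentations isomorphic to $W_\rho$. Repeat with the cokernel. The process stops because $\cE$ is noetherian, which proves the claim.

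The equivariant bundle $W_\rho\otimes\cO_U$ descends along $\pi$ to a vector bundle $\cM_\rho$ on $X$ with a left $A_\rho$-action, and \eqref{eq:onto} sends $\cN\otimes_{A_\rho}W_\rho$ to $\cN\boxtimes_{A_\rho}\cM_\rho$. Therefore
\[
[\cO_\Delta]=\sum_{\rho\in I}N_\rho\boxtimes_{A_\rho}[\cM_\rho]
\]
for a finite set $I$ and classes $N_\rho\in K_0^{\mathrm r}(X,A_\rho)$. By Proposition~\ref{prop:criterion}(a), $E(X)$ is a direct summand of $\bigoplus_{\rho\in I}E(A_\rho)$, and hence of $E(A)\simeq\bigoplus_{\rho\in I}E(A_\rho)\oplus E(\prod_{\rho\notin I}A_\rho)$.\qed

\begin{thebibliography}{99}

\bibitem{AS} A.~Ananyevskiy and A.~Samokhin, \emph{Semiorthogonal decompositions for families of twisted flag varieties}. arXiv:2609.05203.

\bibitem{Beilinson} A.~Beilinson, \emph{Coherent sheaves on $\mathbb P^n$ and problems of linear algebra}. Funct. Anal. Appl. \textbf{12} (1978), 214--216.

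\bibitem{Bourbaki} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}. Hermann, Paris, 1968.

\bibitem{Graham} W.~Graham, \emph{The class of the diagonal in flag bundles}. J. Differential Geom. \textbf{45} (1997), 471--487.

\bibitem{Hulsurkar} S.~G.~Hulsurkar, \emph{Proof of Verma's conjecture on Weyl's dimension polynomial}. Invent. Math. \textbf{27} (1974), 45--52.

\bibitem{Jantzen} J.~C.~Jantzen, \emph{Representations of algebraic groups}. Second edition, Amer. Math. Soc., 2003.

\bibitem{KL} D.~Kazhdan and G.~Lusztig, \emph{Proof of the Deligne--Langlands conjecture for Hecke algebras}. Invent. Math. \textbf{87} (1987), 153--215.

\bibitem{Keller} B.~Keller, \emph{On differential graded categories}. International Congress of Mathematicians (Madrid, 2006), Vol.~II, 151--190.

\bibitem{MP} A.~Merkurjev and I.~Panin, \emph{$K$-theory of algebraic tori and toric varieties}. $K$-Theory \textbf{12} (1997), 101--143.

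\bibitem{Panin} I.~Panin, \emph{On the algebraic $K$-theory of twisted flag varieties}. $K$-Theory \textbf{8} (1994), 541--585.

\bibitem{SvdK} A.~Samokhin and W.~van der Kallen, \emph{Highest weight category structures on $\mathrm{rep}(\mathbf B)$ and full exceptional collections on generalized flag varieties over $\bbZ$}. arXiv:2407.13653.

\bibitem{SS} G.~Scheja and U.~Storch, \emph{\"Uber Spurfunktionen bei vollst\"andigen Durchschnitten}. J. Reine Angew. Math. \textbf{278/279} (1975), 174--190.

\bibitem{Regular} R.~Steinberg, \emph{Regular elements of semisimple algebraic groups}. Publ. Math. IH\'ES \textbf{25} (1965), 49--80.

\bibitem{Pittie} R.~Steinberg, \emph{On a theorem of Pittie}. Topology \textbf{14} (1975), 173--177.

\bibitem{IMRN} G.~Tabuada, \emph{Invariants additifs de dg-cat\'egories}. Int. Math. Res. Not. 2005, no.~53, 3309--3339.

\bibitem{Tab} G.~Tabuada, \emph{Additive invariants of toric and twisted projective homogeneous varieties via noncommutative motives}. J. Algebra \textbf{417} (2014), 15--38.

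\bibitem{Thomason} R.~W.~Thomason, \emph{Algebraic $K$-theory of group scheme actions}. Algebraic topology and algebraic $K$-theory, Ann. of Math. Stud. \textbf{113} (1987), 539--563.

\end{thebibliography}

\end{document}
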